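\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Newton}{Newton}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\sref}{\mathcal S}
\newcommand{\Q}{\mathrm Q}
\newcommand{\wo}{w_\circ}
\newcommand{\Mc}{\mathsf M_c}
\newcommand{\Asso}{\mathsf{Asso}}
\newcommand{\gFan}{\mathcal F_g(\Mc)}
\newcommand{\Ig}{I_{\mathrm g}}
\newcommand{\Iag}{I_{\mathrm{ag}}}
\newcommand{\wt}{\mathsf w}
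\newcommand{\rt}{\mathsf r}
\newcommand{\y}{\mathbf y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Minkowski summands via the dominance order]{Minkowski summands of generalized associahedra\\ via the dominance order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  D.~Jahn, R.~L\"owe and C.~Stump showed that the natural Minkowski summands of the brick polytope freely generate the type cone of an acyclic finite type $g$-vector fan.
  We give a short proof that assumes nothing about brick polytopes or type cones.
  It rests on one comparison lemma for the dominance order, which follows from the exchange condition, and it finds the Minkowski coefficients of a polytope as edge lengths.
  We then identify the summands with the Newton polytopes of the $F$-polynomials by checking a single recursion.
\end{abstract}

\maketitle

\section{Introduction and main results}
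\label{sec:intro}

The $g$-vector fan of a finite type cluster algebra is the normal fan of many polytopes, its generalized associahedra.
For acyclic initial seeds, such polytopes were constructed by C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HLT11}, and were recovered as brick polytopes of subword complexes by V.~Pilaud and C.~Stump~\cite{PS15}.
All of them were later described in~\cite{BCDMTY18,PPPP19} by means of quiver representations and cluster categories.
D.~Jahn, R.~L\"owe and C.~Stump~\cite{JLS21} then found a combinatorial description by Minkowski summands of the brick polytope.
This note gives a simpler proof of their theorem and of its application to $F$-polynomials.

\medskip

Let $\Phi\subseteq V$ be a finite crystallographic root system with positive roots~$\Phi^+$, let~$c$ be a Coxeter element, and let $\Mc$ be the associated acyclic mutation matrix with principal coefficients.
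We write $\gFan$ for its $g$-vector fan, $\Asso(\Mc)$ for the brick polytope, and $\Asso_\beta(\Mc)$ for the polytope attached to $\beta\in\Phi^+$; see Section~\ref{sec:setup} for the definitions.
The \Dfn{type cone} $\mathbb{TC}(\gFan)$ consists of the polytopes with outer normal fan $\gFan$, up to translation.

\begin{theorem}[{\cite[Theorem~1.1]{JLS21}}]
\label{thm:main}
  The fan $\gFan$ refines the normal fan of a polytope $P\subseteq V$ if and only if
  \[
    P \ = \ v+\sum_{\beta\in\Phi^+}\lambda_\beta\,\Asso_\beta(\Mc)
    \qquad\text{with } v\in V \text{ and all } \lambda_\beta\geq 0 .
  \]
  This expression is unique, and the two fans coincide if and only if all~$\lambda_\beta$ are positive.
  Taking $v=0$ and all $\lambda_\beta=1$ gives $\Asso(\Mc)$.
  In particular, $\mathbb{TC}(\gFan)$ is the open simplicial cone generated by the polytopes $\Asso_\beta(\Mc)$.
\end{theorem}

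The proof in~\cite{JLS21}, the simplest we know of, starts from the theorem of~\cite{PS15} that the brick polytope realizes the fan.
It uses the behaviour of weights under flips~\cite[Lemmas~4.4 \&~4.5]{PS15} to find the vertices of all partial Minkowski sums.
A vertex count along a flip sequence then places certain partial sums on the boundary of the type cone, and a criterion for simplicial cones concludes the argument.

We keep only the sequence of facets, whose properties we prove again.
The new step is the proof of Proposition~\ref{prop:key}, which compares any two facets directly and gives the support function of every summand.
The theorem follows at once, because the cones of the sequence contain all rays of the fan.
In particular, the realization theorem of~\cite{PS15} is a consequence of the argument and no longer an input.
Besides textbook facts on reflection groups, we quote only the two statements \textup{(F1)} and \textup{(F2)} in Section~\ref{sec:setup}, neither of which concerns polytopes.

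\begin{remark}
  As in~\cite[Remark~1.2]{JLS21}, the theorem extends to noncrystallographic types, with $\gFan$ replaced by the normal fan of the brick polytope.
  We prove this in Remark~\ref{rem:fan}.
  For polytopality of more general subword complexes we refer to~\cite{PS15,BGS26,Li26}.
\end{remark}

The second result was conjectured by S.~Brodsky and C.~Stump~\cite[Conjecture~2.12]{BS18}.
Here~$F_\beta$ is the $F$-polynomial of the cluster variable with $d$-vector~$\beta$, and exponent vectors are read in the basis of simple roots.

\begin{theorem}[{\cite[Theorem~1.3]{JLS21}}]
\label{thm:newton}
  For every $\beta\in\Phi^+$ we have $\Newton(F_\beta)=\Asso_\beta(\Mc)$.
\end{theorem}

In~\cite{JLS21} this is obtained by matching Theorem~\ref{thm:main} with a second description of the type cone, assembled from~\cite{BCDMTY18,AHL20,PPPP19}.
We use only the primitive exchange relations of S.-W.~Yang and A.~Zelevinsky~\cite{YZ08}.
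The application of the two theorems to positive tropical cluster varieties in~\cite[Section~4]{JLS21} is unchanged, and we do not repeat it.

\section{The Minkowski summands and the type cone}
\label{sec:summands}

\subsection{The subword complex and a sequence of facets}
\label{sec:setup}

Let $(W,\sref)$ be a finite Coxeter system of rank~$n$, acting on the $n$-dimensional space~$V$ with invariant inner product $\ip{\cdot}{\cdot}$.
The simple roots~$\alpha_s$, the fundamental weights $\nabla=\{\omega_s\mid s\in\sref\}$ and the Cartan matrix~$(a_{st})$ satisfy
\[
  s\,\omega_t=\omega_t-\delta_{s=t}\,\alpha_s ,
  \qquad
  \alpha_s=\sum_{t\in\sref}a_{ts}\,\omega_t .
\]
We use~\cite[Sections~1.6--1.8]{Hum90} freely.
This includes the \Dfn{exchange condition}: if $u$ is the product of a word in~$\sref$, reduced or not, and $u\alpha_s$ is a negative root, then $us$ is the product of that word with one letter deleted.

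Fix a reduced word $\mathrm c$ for~$c$, and let $\mathrm w_\circ(\mathrm c)$ be the lexicographically first subword of $\mathrm c^\infty$ that is a reduced word for the longest element~$\wo$.
Write
\[
  \Q=\mathrm c\,\mathrm w_\circ(\mathrm c)=q_1\cdots q_L ,\qquad L=n+|\Phi^+| .
\]
For $A\subseteq[L]$ and $0\leq j\leq L$, let $\pi_j(A)$ be the product $q_1\cdots q_j$ with the letters at positions in~$A$ left out.
The \Dfn{weight function} and the \Dfn{root function} are
\[
  \wt(A,k)=\pi_{k-1}(A)\,\omega_{q_k},
  \qquad
  \rt(A,k)=\pi_{k-1}(A)\,\alpha_{q_k}.
\]
A \Dfn{facet} of the subword complex is an $n$-element set $I\subseteq[L]$ with $\pi_L(I)=\wo$.
The lexicographically first facet is $\Ig=[n]$, and the last one is denoted by~$\Iag$.
We abbreviate
\[
  \sigma_j=\pi_j(\Ig),\qquad
  g_k=\wt(\varnothing,k)=q_1\cdots q_{k-1}\,\omega_{q_k},\qquad
  \beta_k=\sigma_{k-1}\alpha_{q_k}\quad(\text{for }k>n),
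\]
so that $\beta_{n+1},\dots,\beta_L$ is a list of the positive roots.
For $k\in[L]$ put
\[
  f_k(I)=\wt(I,k)-\wt(\Iag,k),
  \qquad
  P_k=\conv\{f_k(I)\mid I\text{ a facet}\},
\]
and let $h_k(x)=\max_{p\in P_k}\ip{x}{p}$ be the support function of~$P_k$.
For $k\leq n$ all $f_k(I)$ vanish.
By definition,
\[
  \Asso_{\beta_k}(\Mc)=P_k\quad(\text{for }k>n),
  \qquad
  \Asso(\Mc)=\conv\Big\{\sum_k f_k(I)\ \Big|\ I\text{ a facet}\Big\}.
\]
We quote one fact about the word~$\Q$, and the translation from cluster algebras to subword complexes.
\begin{enumerate}
  \item[(F1)] Any two non-commuting letters alternate in~$\Q$, see~\cite[Theorem~2.7]{CLS14}.
  \item[(F2)] The maximal cones of $\gFan$, with $g$-vectors written in the basis~$\nabla$, are the cones $C_I=\cone\{\wt(I,i)\mid i\in I\}$ for the facets~$I$, see~\cite[Corollary~2.10]{BS18}.
\end{enumerate}
That $\gFan$ is a complete simplicial fan is presupposed in speaking of its type cone.
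It also follows from the arguments below, see Remark~\ref{rem:fan}.

\medskip

For $n\leq m\leq L$, let $I_m$ be the set of positions of the last occurrences of the $n$ letters in $q_1\cdots q_m$.
These sets form the canonical long flip sequence of~\cite{JLS21}, which goes back to~\cite{PS15,BS18}.
The next lemma is known, compare~\cite[Lemma~2.16]{JLS21}, and we include a direct proof.

\begin{lemma}
\label{lem:sequence}
  \leavevmode
  \begin{enumerate}
    \item[(a)] We have $g_k=\sigma_k\omega_{q_k}$ for all~$k$.
    Each $I_m$ is a facet, $C_{I_m}$ is the chamber $\sigma_m(\cone\nabla)$, and
    \[
      \wt(I_m,k)=\begin{cases} g_k&\text{if }k\leq m,\\ g_k+\beta_k&\text{if }k>m.\end{cases}
    \]
    \item[(b)] Distinct facets have distinct weight functions, and $\Iag=I_L$.
    Hence $f_k(I)=\wt(I,k)-g_k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $j<l\leq m$ with $j\in I_m$ and $l\notin I_m$.
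  The word $q_{j+1}\cdots q_m$ contains $q_l$ at least twice and does not contain~$q_j$, so $q_j$ and $q_l$ commute by~(F1).
  Within $q_1\cdots q_m$, the letters in~$I_m$ can therefore be moved to the right past all the others.

  For $m>n$, the product $\pi_m(I_m)$ arises from $\pi_{m-1}(I_{m-1})$ by reinserting the previous occurrence of~$q_m$, and this letter can be moved to the right end.
  Induction gives $\pi_m(I_m)=\sigma_m$.
  Thus $\pi_j(I_m)=\sigma_j$ for $j\geq m$, and $I_m$ is a facet.

  For $k\leq m$, the letters in~$I_m$ before position~$k$ differ from~$q_k$ and so fix~$\omega_{q_k}$.
  Moving them to the right gives
  \begin{equation}
  \label{eq:drop}
    q_{j+1}\cdots q_{k-1}\,\omega_{q_k}
    =\Big(\prod_{j<l<k,\ l\notin I_m}q_l\Big)\,\omega_{q_k}
    \qquad\text{for }0\leq j<k\leq m .
  \end{equation}
  The case $j=0$ is $\wt(I_m,k)=g_k$.
  For $m=k$ it reads $\sigma_k\omega_{q_k}=g_k$, an identity that is trivial for $k\leq n$.
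  For $k>m$ we get $\wt(I_m,k)=\sigma_{k-1}\omega_{q_k}=g_k+\beta_k$.
  Finally, $g_i=\sigma_i\omega_{q_i}=\sigma_m\omega_{q_i}$ for $i\in I_m$, which identifies~$C_{I_m}$.

  (b) Let $j$ be the first position lying in exactly one of two facets $I\neq J$.
  Then $\pi_j(I)\omega_{q_j}\neq\pi_j(J)\omega_{q_j}$.
  As $\pi_L(I)=\pi_L(J)$, the letter $q_j$ must occur again, and $\wt(I,k)\neq\wt(J,k)$ at its next occurrence~$k$.
  In particular $j\notin I_L$.
  For $J=I_L$ this means $j\in I$, so $I$ precedes~$I_L$ lexicographically.
\end{proof}

\subsection{Support functions from the dominance order}

The \Dfn{dominance order} on~$V$ is given by $\xi\leq\eta$ if $\eta-\xi$ is a nonnegative combination of simple roots.
Equivalently, $\ip{\xi}{\omega_s}\leq\ip{\eta}{\omega_s}$ for all $s\in\sref$.
This order is reversed by~$\wo$.
Applying the letters of a reduced word one after the other to a fundamental weight~$\omega$ gives a weakly decreasing sequence, because $\ell(su)>\ell(u)$ implies $\ip{u\omega}{\alpha_s}=\ip{\omega}{u^{-1}\alpha_s}\geq0$.

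The following lemma says that if every step goes up, then skipping steps never leads higher.
It is a variant of the classical compatibility of the Bruhat and dominance orders.
Related greedy arguments for subword complexes appear in~\cite{KM04,JS21}.

\begin{lemma}
\label{lem:compare}
  Let $t_1,\dots,t_r\in\sref$, and let two sequences in~$V$ satisfy
  \[
    \xi_0=\eta_0,\qquad
    \eta_j=t_j\eta_{j-1},\qquad
    \xi_j\in\{\xi_{j-1},\,t_j\xi_{j-1}\}
    \qquad\text{for }1\leq j\leq r .
  \]
  If $\eta_0\leq\dots\leq\eta_r$, then $\xi_j\leq\eta_j$ for all~$j$.
  If $\eta_0\geq\dots\geq\eta_r$, then $\xi_j\geq\eta_j$ for all~$j$.
\end{lemma}

\begin{proof}
  Negating all vectors exchanges the two claims.
  We prove the first by induction on~$r$, so only $j=r\geq1$ is in question.
  Let $U$ be the set of products of subwords of $t_r\cdots t_2$.
  By induction, $u\eta_1\leq\eta_r$ for all $u\in U$.
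  This settles the case $\xi_1=\eta_1$.
  Otherwise $\xi_r=u\eta_0$ with $u\in U$.
  If $u\alpha_{t_1}$ is positive, then $\xi_r\leq u\eta_1\leq\eta_r$, since $\eta_1-\eta_0$ is a nonnegative multiple of~$\alpha_{t_1}$.
  If it is negative, then $ut_1\in U$ by the exchange condition, and $\xi_r=ut_1\eta_1\leq\eta_r$.
\end{proof}

\begin{proposition}
\label{prop:key}
  Let $I$ be a facet and $i\in I$.
  Then $\wt(I,i)=g_i$, and
  \begin{equation}
  \label{eq:key}
    \pi_j(J)^{-1}g_i\ \leq\ \pi_j(\{i\})^{-1}g_i\ =\ \pi_j(I)^{-1}g_i
  \end{equation}
  for every facet~$J$ and $0\leq j\leq L$.
  Consequently,
  \begin{equation}
  \label{eq:support}
    h_k(x)=\ip{x}{f_k(I)}\qquad\text{for all }x\in C_I\text{ and }k\in[L].
  \end{equation}
\end{proposition}

\begin{proof}
  Put $\omega=\omega_{q_i}$ and $\eta_j=\pi_j(\{i\})^{-1}g_i$, so that $\eta_j=q_j\eta_{j-1}$ for $j\neq i$.
  Explicitly,
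  \[
    \eta_j=q_{j+1}\cdots q_{i-1}\,\omega\quad\text{for }j<i,
    \qquad
    \eta_j=q_j\cdots q_{i+1}\,\omega=\sigma_j^{-1}g_i\quad\text{for }j\geq i .
  \]
  Going left from position~$i$, the letters in~$\Iag$ do not move the vector, by~\eqref{eq:drop} with $m=L$.
  Going right, the letters in~$\Ig$ do not move it, as they come first and differ from~$q_i$.
  The remaining letters form a factor of the reduced word $\Q\ssm\Iag$ or $\Q\ssm\Ig$, respectively.
  Therefore
  \[
    g_i=\eta_0\leq\dots\leq\eta_{i-1}=\omega=\eta_i\geq\dots\geq\eta_L=\wo g_i .
  \]

  The sequence $\xi_j=\pi_j(J)^{-1}g_i$ agrees with $\eta$ at $j=0$ and $j=L$.
  Apply Lemma~\ref{lem:compare} from both ends inwards, that is, to the words $q_1\cdots q_{i-1}$ and $q_L\cdots q_{i+1}$.
  It gives $\xi_j\leq\eta_j$ for all~$j$, which is the inequality in~\eqref{eq:key}.

  The sequence $\zeta_j=\pi_j(I)^{-1}\wt(I,i)$ agrees with $\eta$ at $j=i-1$ and, as $i\in I$, at $j=i$.
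  Apply Lemma~\ref{lem:compare} from there outwards, that is, to the words $q_{i-1}\cdots q_1$ and $q_{i+1}\cdots q_L$.
  It gives $\zeta_j\geq\eta_j$ for all~$j$.
  At the two ends this says $\wt(I,i)\geq g_i$ and $\wo\wt(I,i)\geq\wo g_i$, so $\wt(I,i)=g_i$.
  Thus $\zeta$ is the sequence~$\xi$ for $J=I$, and the two estimates together give $\zeta=\eta$.

  Pairing~\eqref{eq:key} for $j=k-1$ with $\omega_{q_k}$ yields $\ip{g_i}{\wt(J,k)}\leq\ip{g_i}{\wt(I,k)}$.
  The vectors $g_i$ with $i\in I$ generate~$C_I$, and~\eqref{eq:support} follows.
\end{proof}

\begin{example}[$B_2$-example]
  Let $\Q=s_1s_2s_1s_2s_1s_2$ with $\alpha_1$ long, so that $\omega_1=\alpha_1+\alpha_2$.
  The facets are $I_m=\{m-1,m\}$ for $2\leq m\leq 6$, and $\{1,6\}$.
  For $i=3$ we have $g_3=\alpha_2$, and the vectors $\pi_j(A)^{-1}g_3$ are
  \[
    \begin{array}{l|ccccccc}
      A & j=0&1&2&3&4&5&6\\ \hline
      \{3\},\ \{2,3\},\ \{3,4\} & \alpha_2&\omega_1&\omega_1&\omega_1&\omega_1&\alpha_2&-\alpha_2\\
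      \{1,6\} & \alpha_2&\alpha_2&-\alpha_2&-\omega_1&-\omega_1&-\alpha_2&-\alpha_2
    \end{array}
  \]
  The two facets containing~$3$ follow the sequence~$\eta$, and the facet $\{1,6\}$ stays below it.
\end{example}

\subsection{The type cone}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $P_{v,\lambda}=v+\sum_{k>n}\lambda_kP_k$ with all $\lambda_k\geq0$.
  By~\eqref{eq:support}, its support function on~$C_I$ is the inner product with
  \[
    p(I)=v+\sum_{k>n}\lambda_kf_k(I).
  \]
  Hence $\gFan$ refines its normal fan, and its vertices are the points~$p(I)$.
  In particular, $\sum_kP_k=\Asso(\Mc)$.
  Lemma~\ref{lem:sequence} gives
  \begin{equation}
  \label{eq:path}
    p(I_m)=v+\sum_{k>m}\lambda_k\beta_k\qquad\text{for }n\leq m\leq L .
  \end{equation}
  So the polytope determines $v$ and~$\lambda$.
  The two fans coincide exactly when the points $p(I)$ are distinct, and by~\eqref{eq:path} this fails if some $\lambda_m$ vanishes.
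  Suppose that all $\lambda_k$ are positive and $p(I)=p(J)$.
  Then the inequalities $\ip{x}{f_k(J)}\leq\ip{x}{f_k(I)}$ for $x\in C_I$ are all equalities.
  As $C_I$ spans~$V$, we get $f_k(I)=f_k(J)$ for all~$k$, and $I=J$ by Lemma~\ref{lem:sequence}(b).

  Conversely, let $\gFan$ refine the normal fan of~$P$, and let $v_m$ be the vertex of~$P$ whose normal cone contains~$C_{I_m}$.
  Since $\sigma_m=\sigma_{m-1}q_m$ for $m>n$, the chambers $C_{I_{m-1}}$ and $C_{I_m}$ share a wall spanning~$\beta_m^\perp$, and $\ip{\cdot}{\beta_m}$ is nonnegative on the first of them.
  The function $\ip{\cdot}{v_{m-1}-v_m}$ also vanishes on this wall and is nonnegative on the first chamber.
  Thus
  \[
    v_{m-1}-v_m=\lambda_m\beta_m\qquad\text{with }\lambda_m\geq0 .
  \]
  Put $v=v_L$.
  By~\eqref{eq:path}, the support functions of $P$ and $P_{v,\lambda}$ agree on every~$C_{I_m}$.
  They therefore agree at every~$g_i$, because $i\in I_{\max(i,n)}$.
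  Both are linear on each cone $C_I=\cone\{g_i\mid i\in I\}$, so $P=P_{v,\lambda}$.
\end{proof}

This completes the proof of the main theorem.
For the remaining statements we record that~\eqref{eq:key} also contains the duality between weights and roots from~\cite[Proposition~6.6]{PS15}.

\begin{corollary}
\label{cor:dual}
  Let $I$ be a facet and $i,j\in I$.
  Then $\ip{g_i}{\rt(I,j)}$ is positive for $i=j$ and zero otherwise.
\end{corollary}

\begin{proof}
  With $\eta$ as in the proof of Proposition~\ref{prop:key}, this number is $\ip{\eta_{j-1}}{\alpha_{q_j}}$.
  For $j=i$ it equals $\ip{\omega_{q_i}}{\alpha_{q_i}}>0$.
  For $j\neq i$, the equality in~\eqref{eq:key} and $j\in I$ give $\eta_{j-1}=\eta_j=q_j\eta_{j-1}$, so it vanishes.
\end{proof}

\begin{remark}
\label{rem:fan}
  For every finite Coxeter group, the $C_I$ are the maximal cones of the normal fan of $\Asso(\Mc)$.
  Indeed, nothing is assumed about this fan in Proposition~\ref{prop:key} and Corollary~\ref{cor:dual}.
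  By the corollary, $C_I$ is simplicial and full-dimensional.
  By~\eqref{eq:support}, it lies in the normal cone $N_I$ of $\Asso(\Mc)$ at $b(I)=\sum_kf_k(I)$.
  So the $b(I)$ are vertices, and they are distinct by the argument given for the~$p(I)$.
  The subword complex is a sphere~\cite[Theorem~3.7 \& Corollary~3.8]{KM04}, so each wall of~$C_I$ lies in a second cone~$C_J$, and hence in the boundary of~$N_I$.
  It follows that $C_I=N_I$ and that all neighbours of $b(I)$ have the form~$b(J)$.
  The graph of a polytope is connected, so there are no other vertices.
  The proof of Theorem~\ref{thm:main} thus applies to this fan in all finite types.
\end{remark}

\section{Newton polytopes from the exchange relations}
\label{sec:newton}

Let $\Phi$ be crystallographic.
We show that the support functions of the polytopes~$P_k$ satisfy the tropical form of a recursion for the $F$-polynomials.
The linear form of this recursion underlies~\cite{BCDMTY18,AHL20}, and its tropicalization is familiar from tropical friezes, see~\cite{CGL23}.
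Write $t\prec s$ if $t$ precedes~$s$ in~$\mathrm c$.

\begin{proposition}[{\cite[Proposition~1.3, Theorems~1.4, 1.5 \&~1.8]{YZ08}}]
\label{prop:YZ}
  The cluster variables~$X_\gamma$ are indexed by the weights $\gamma=c^p\omega_s$, where $s\in\sref$ and $p$ runs from~$0$ to the first exponent with $c^p\omega_s=\wo\omega_s$.
  Those with $p=0$ are the initial ones.
  For $p\geq1$, the $d$-vector of $X_{c^p\omega_s}$ is $\beta=c^{p-1}\omega_s-c^p\omega_s$, and
  \[
    X_{c^{p-1}\omega_s}\,X_{c^p\omega_s}
    \ =\ \y^\beta+\prod_{t\prec s}X_{c^p\omega_t}^{-a_{ts}}\prod_{t\succ s}X_{c^{p-1}\omega_t}^{-a_{ts}} ,
  \]
  where $\y$ denotes the coefficient variables and factors with $a_{ts}=0$ are omitted.
\end{proposition}

Throughout this section, $j<k$ are consecutive occurrences of a letter~$s$ in~$\Q$, and $e_l=-a_{q_ls}\geq0$ for $j<l<k$.
Lemma~\ref{lem:sequence} gives $g_j=\sigma_{k-1}\omega_s$, and hence
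\[
  g_k=c\,g_j\qquad\text{and}\qquad g_j-g_k=\beta_k .
\]
The successive occurrences of~$s$ thus carry the strictly decreasing weights $\omega_s,c\,\omega_s,\dots$, ending with $\sigma_L\omega_s=\wo\omega_s$.
So the cluster variables are the~$X_{g_k}$.
The $F$-polynomial $F_k$ of~$X_{g_k}$ is~$1$ for $k\leq n$ and $F_{\beta_k}$ for $k>n$.

By~(F1), a letter $t$ not commuting with~$s$ occurs at exactly one position~$l$ between $j$ and~$k$.
If $g_k=c^p\omega_s$, then $g_l=c^p\omega_t$ for $t\prec s$ and $g_l=c^{p-1}\omega_t$ for $t\succ s$.
Setting the initial cluster variables to~$1$ in Proposition~\ref{prop:YZ} therefore gives
\begin{equation}
\label{eq:F}
  F_j\,F_k\ =\ \y^{\beta_k}+\prod_{j<l<k}F_l^{\,e_l}.
\end{equation}

\begin{proposition}
\label{prop:tropical}
  For all $x\in V$ we have
  \begin{equation}
  \label{eq:tropical}
    h_j(x)+h_k(x)\ =\ \max\Big\{\ip{x}{\beta_k},\ \sum_{j<l<k}e_l\,h_l(x)\Big\}.
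  \end{equation}
\end{proposition}

\begin{proof}
  Let $A\subseteq[L]$ and $u=\pi_{j-1}(A)$.
  Then $\wt(A,j)=u\omega_s$, and $\wt(A,l)=u\omega_{q_l}$ whenever $e_l\neq0$.
  Moreover, $\wt(A,k)$ is $u\omega_s$ for $j\in A$ and $u(\omega_s-\alpha_s)$ for $j\notin A$.
  Since $\sum_le_l\,\omega_{q_l}=2\omega_s-\alpha_s$, subtracting the case $A=\varnothing$ from the case of a facet $A=I$ gives
  \begin{equation}
  \label{eq:mesh}
    f_j(I)+f_k(I)-\sum_{j<l<k}e_l\,f_l(I)
    =\begin{cases}0&\text{if }j\notin I,\\ \rt(I,j)&\text{if }j\in I.\end{cases}
  \end{equation}
  Choose $I$ with $x\in C_I$, and evaluate all support functions by~\eqref{eq:support}.

  If $j\notin I$, then $h_j(x)+h_k(x)$ equals the second term of the maximum by~\eqref{eq:mesh}.
  It is at least the first term, because $0=f_j(\Iag)\in P_j$ and $\beta_k=f_k(\Ig)\in P_k$.

  If $j\in I$, then $\wt(I,k)=\wt(I,j)=g_j$, so $f_j(I)=0$ and $f_k(I)=\beta_k$.
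  Hence $h_j(x)+h_k(x)$ equals the first term.
  It is at least the second term by~\eqref{eq:mesh}, because $\ip{x}{\rt(I,j)}\geq0$ by Corollary~\ref{cor:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
  Let $H_k$ be the support function of $\Newton(F_k)$.
  Substitute $\y^\gamma=\tau^{\ip{x}{\gamma}}$ with $\tau>0$.
  By~\eqref{eq:F} and induction, all $F_k$ take positive values.
  For generic~$x$, the quotient $\log F_k/\log\tau$ tends to $H_k(x)$ as $\tau\to\infty$.
  So~\eqref{eq:F} shows that the $H_k$ satisfy~\eqref{eq:tropical} for generic~$x$, and for all~$x$ by continuity.
  As $H_k=0=h_k$ for $k\leq n$, induction on~$k$ gives $H_k=h_k$ for all~$k$.
  Thus $\Newton(F_k)=P_k$.
\end{proof}

\begin{example}[$B_2$-example]
  For $j=3$ and $k=5$ we have $e_4=2$ and $\beta_5=\alpha_1+2\alpha_2$.
  Here~\eqref{eq:F} reads
  \[
    (1+y_1)(1+y_1+2y_1y_2+y_1y_2^2)=y_1y_2^2+(1+y_1+y_1y_2)^2 ,
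  \]
  and~\eqref{eq:tropical} says that $P_3+P_5=\conv\big(\{\beta_5\}\cup 2P_4\big)$.
\end{example}

\begin{thebibliography}{BCDMTY18}

\bibitem[AHL20]{AHL20}
Nima Arkani-Hamed, Song He, and Thomas Lam.
\newblock Cluster configuration spaces of finite type.
\newblock \url{arxiv.org/abs/2005.11419}, 2020.

\bibitem[BCDMTY18]{BCDMTY18}
V\'eronique Bazier-Matte, Nathan Chapelier-Laget, Guillaume Douville, Kaveh Mousavand, Hugh Thomas, and Emine Y{\i}ld{\i}r{\i}m.
\newblock ABHY associahedra and Newton polytopes of $F$-polynomials for finite type cluster algebras.
\newblock \url{arxiv.org/abs/1808.09986}, 2018.

\bibitem[BGS26]{BGS26}
Lara Bossinger, Mikhail Gorsky, and Jos\'e Simental.
\newblock Torus actions on compactified braid varieties and polytopality of subword complexes.
\newblock \url{arxiv.org/abs/2609.12414}, 2026.

\bibitem[BS18]{BS18}
Sarah~B. Brodsky and Christian Stump.
\newblock Towards a uniform subword complex description of acyclic finite type cluster algebras.
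\newblock {\em Algebraic Combinatorics}, 1(4):545--572, 2018.

\bibitem[CGL23]{CGL23}
Peigen Cao, Antoine de Saint Germain, and Jiang-Hua Lu.
\newblock Tropical friezes and cluster-additive functions via Fock--Goncharov duality and a conjecture of Ringel.
\newblock \url{arxiv.org/abs/2311.17712}, 2023.

\bibitem[CLS14]{CLS14}
Cesar Ceballos, Jean-Philippe Labb\'e, and Christian Stump.
\newblock Subword complexes, cluster complexes, and generalized multi-associahedra.
\newblock {\em J. Algebraic Combin.}, 39(1):17--51, 2014.

\bibitem[HLT11]{HLT11}
Christophe Hohlweg, Carsten Lange, and Hugh Thomas.
\newblock Permutahedra and generalized associahedra.
\newblock {\em Adv. Math.}, 226, 2011. \url{arxiv.org/abs/0709.4241}.

\bibitem[Hum90]{Hum90}
James~E. Humphreys.
\newblock {\em Reflection Groups and Coxeter Groups}.
\newblock Cambridge University Press, 1990.

\bibitem[JLS21]{JLS21}
Dennis Jahn, Robert L\"owe, and Christian Stump.
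\newblock Minkowski decompositions for generalized associahedra of acyclic type.
\newblock {\em Algebraic Combinatorics}, 4(5):757--775, 2021.
\newblock Numbering as in \url{arxiv.org/abs/2005.14065}.

\bibitem[JS21]{JS21}
Dennis Jahn and Christian Stump.
\newblock Bruhat intervals, subword complexes and brick polyhedra for finite Coxeter groups.
\newblock \url{arxiv.org/abs/2103.03715}, 2021.

\bibitem[KM04]{KM04}
Allen Knutson and Ezra Miller.
\newblock Subword complexes in Coxeter groups.
\newblock {\em Adv. Math.}, 184(1):161--176, 2004.

\bibitem[Li26]{Li26}
Zijun Li.
\newblock Polytopal realization of double root free subword complexes.
\newblock \url{arxiv.org/abs/2611.18518}, 2026.

\bibitem[PPPP19]{PPPP19}
Arnau Padrol, Yann Palu, Vincent Pilaud, and Pierre-Guy Plamondon.
\newblock Associahedra for finite type cluster algebras and minimal relations between $\mathbf g$-vectors.
\newblock \url{arxiv.org/abs/1906.06861}, 2019.

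\bibitem[PS15]{PS15}
Vincent Pilaud and Christian Stump.
\newblock Brick polytopes of spherical subword complexes and generalized associahedra.
\newblock {\em Adv. Math.}, 276:1--61, 2015.

\bibitem[YZ08]{YZ08}
Shih-Wei Yang and Andrei Zelevinsky.
\newblock Cluster algebras of finite type via Coxeter elements and principal minors.
\newblock {\em Transform. Groups}, 13:855--895, 2008. \url{arxiv.org/abs/0804.3303}.

\end{thebibliography}

\end{document}
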